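# Enumerative invariants of real rational curves beyond orientability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Georgieva's signed counts of real rational curves to problems in which disk bubbles do not cancel in conjugate pairs. This gives Welschinger-type invariants of real fourfolds, including $\mathbb P^4$, whose real locus is not orientable. It also gives invariants with a real point constraint in every even complex dimension $n\ge4$. The counts have no correction terms, so they bound the number of real curves from below. For quadrics we prove that these bounds are sharp and grow factorially. We also show that nine general conjugate pairs of lines in $\mathbb P^4$ are met by at least $61952$ real rational curves of degree $7$, and that this minimum is attained.

## 1. Previous results

Let $n$ denote the complex dimension. Signed counts of real rational curves through real points were defined for $n=2,3$ by Welschinger [W1], and in terms of disks by Cho [Cho] and Solomon [So]. Welschinger asked whether such enumerative invariants exist in higher dimensions [W2, §1.1].

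Georgieva [Ge, Theorem 1.6] defined them for all $n$ when there are no real constraints and the manifold is *$\tau$-orientable*. This requires an orientable real locus and a mod 4 condition on Maslov indices. With real constraints, her invariants need a nontrivial condition on the marked domain, except for two configurations with at most three marked points. She notes that the arguments for $n\le3$ do not apply in higher dimensions, and that it is not known whether their conclusion holds.

Later work went in two directions.

* Farajzadeh Tehrani [FT] and Georgieva–Zinger [GZ1, GZ2] extended the approach through orientability. They included curves without real points, computed the invariants of $\mathbb P^{2m-1}$, and treated all genera for odd $n$. For $n>3$ these counts concern orientable real loci and conjugate pairs of constraints.
* Solomon–Tukachinsky [ST] defined open invariants with boundary constraints in all dimensions using bounding chains; see also Hirschi–Hugtenburg [HH]. Netser Zernik [NZ] treated $\mathbb P^{2m}$. Hugtenburg–Tukachinsky [HT] and Kosloff [Kos] computed such invariants for quadrics. These invariants add corrections from configurations of several disks, so their definitions give no lower bound for the number of real curves.

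We prove that the *uncorrected* count is invariant under a condition weaker than both $\tau$-orientability and the dimension condition used for $n=3$. To my knowledge, the invariance in Corollary 2 and the bounds in Theorem 3 are new. We consider only primary invariants, with no condition on the domain. I expect them to agree, up to normalization, with the corrected invariants where both are defined, but this is neither proved nor used.

## 2. Statement of results

Let $(X,\omega)$ be a closed symplectic manifold of real dimension $2n\ge6$ with an anti-symplectic involution $\tau$. Let $L$ be a component of the fixed locus, and put $c=c_1(X)$. As in [Ge], we assume that $X$ is *strongly semi-positive*: every spherical class $B$ with $\omega(B)>0$ and $c(B)\ge2-n$ has $c(B)>0$. Almost complex structures $J$ are compatible with $\omega$ and satisfy $\tau^*J=-J$.

A *real map* is a map $u:\mathbb P^1\to X$ with $u(\bar z)=\tau u(z)$ and $u(\mathbb{RP}^1)\subset L$. Its upper half has a class $\beta_u\in H_2(X,L;\mathbb Z)$ of Maslov index $\mu(\beta_u)=c([u])$. This index is even if $L$ is orientable. Write $\bar\beta=-\tau_*\beta$.

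**Orienting choices.** We fix:

* a complex vector bundle $E\to X$ with a conjugation lifting $\tau$, whose Maslov index we denote by $\mu_E$;
* a spin structure on $F\oplus3\det F$, where $F=TL\oplus2E^\tau$ (one exists exactly when $w_2(F)=0$);
* an orientation of $L$, if $L$ is orientable;
* a function $\theta:H_2(X,L;\mathbb Z)\to\{\pm1\}$ and a homomorphism $\rho:H_2(X,L;\mathbb Z)\to\mathbb Z/2$ with $\theta(b-\beta+\bar\beta)=(-1)^{\rho(\beta)}\theta(b)$.

In the new applications $E=0$, $\theta=1$ and $\rho=0$.

**Constraints.** Let $y_i$, $i\in I$, be an ordered finite family of smooth maps from closed manifolds $Y_i$. Each has a weight $w_i\ge0$ and a parity $\eta_i\in\mathbb Z/2$, and is of one of two kinds.

* A *real constraint* is a co-oriented map to $L$. It has $w_i=\operatorname{codim}y_i-1$ and $\eta_i=1$.
* A *complex constraint* is a map from an oriented manifold to $X$. It has $w_i=\operatorname{codim}y_i-2$. We choose $\eta_i$, allowing $\eta_i=1$ only if the image misses $L$. In that case bordisms of $y_i$ must also miss $L$.

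Fix $A\in H_2(X;\mathbb Z)$ with $\sum w_i=c(A)+n-3$. We assume one of the following.

**(A)** $L$ is orientable and one constraint is designated the *anchor*. Moreover, either there is a real constraint, or no real map of class $A$ has $u|_{\mathbb{RP}^1}$ null-homotopic in $L$.

**(B)** $c(A)$ is odd. There is then no anchor.

**The count.** A *solution* is a simple real $J$-holomorphic map $u$ of class $A$, with points $z_i\in\mathbb P^1$ and $a_i\in Y_i$ such that $u(z_i)=y_i(a_i)$. We require $z_i\in\mathbb{RP}^1$ for real constraints. Solutions are taken modulo $PSL_2(\mathbb R)$, so each marked real curve gives two, one for each half.

The sign of a regular solution is its orientation sign (§3.1) multiplied by
$$\theta(\beta_u)\prod_{\operatorname{Im}z_i<0}(-1)^{\eta_i}.\tag{1}$$
Let $W\in\mathbb Z$ be half the sum of the signs. There are then at least $|W|$ marked real curves satisfying the constraints.

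A *bubble type* is a pair $(\beta,I')$, where $\beta\in H_2(X,L;\mathbb Z)$ has even Maslov index and $I'\subset I$ does not contain the anchor. Put
$$\kappa=\sum_{i\in I'}w_i-\mu(\beta),\qquad \chi=\frac{\mu(\beta)}2+\mu_E(\beta)+\rho(\beta)+\sum_{i\in I'}\eta_i\in\mathbb Z/2 .$$

**Theorem 1.** *Assume that:*

1. *no bubble type has $\chi=1$ and $-1\le\kappa\le n-3$;*
2. *if some bubble type has $\chi=1$ and $\kappa=n-2$, then $H^{n-1}(L;\mathbb Q)=0$.*

*Then $W$ is independent of the generic $J$, depends only on the bordism classes of the constraints, and is unchanged by strongly semi-positive deformations of $\omega$ for which $\tau$ stays anti-symplectic.*

Two known situations are special cases.

* Suppose $X$ is $\tau$-orientable and there are no real constraints. Take $\eta_i=0$, $\rho=\mu/2+\mu_E$, and let $\theta$ be the twist of [Ge, Lemma 7.3]. Then $\chi$ vanishes identically. This is the primary case of [Ge, Theorem 1.6].
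* Suppose $n=3$, $L$ is orientable and the constraints are points, with $\eta_i=w_i/2$. Then $\kappa$ is even and $\chi=\kappa/2$. This is the situation of Cho and Solomon.

In both, no bubble with $\chi=1$ can occur. The new point of Theorem 1 is that such bubbles are allowed when $\kappa=n-2$.

**Corollary 2.** *Let $n\ge4$ be even, $w_2(L)=0$ and $H^{n-1}(L;\mathbb Q)=0$. Let the complex constraints have even codimension and miss $L$, and set $\eta_i=w_i/2$ for them. Then $W$ is invariant in each of these cases.*

* *(a) $n=4$, $L$ is orientable, and the only real constraint is one point.*
* *(b) $n=4$, $c(A)$ is odd, and there is no real constraint.*
* *(c) $L$ is orientable and $n$ divides all Maslov indices. The constraints are one real point, one complex point, and any number of complex constraints of real codimension $n+2$.*

*Proof.* Let the real point, if there is one, be the anchor. For every bubble type, $\kappa$ is even and $\chi=\kappa/2$. In (c) we also have $\kappa\equiv0$ or $-2\pmod n$. So in all cases $-1\le\kappa\le n-3$ forces $\kappa=0$, and hence $\chi=0$. ∎

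Case (b) applies to curves of any odd degree in $\mathbb P^4$ meeting conjugate pairs of points and lines, because $w(\mathbb{RP}^4)=1+x+x^4$. Cases (a) and (c) apply to the quadrics
$$Q_n=\{x_1^2+\dots+x_{n+1}^2=x_0^2\}\subset\mathbb P^{n+1},\qquad L=S^n .$$

**Theorem 3.** *In each problem below, the minimum number of real rational curves, taken over all general configurations, equals $|W|$.*

1. *Curves of degree $7$ in $\mathbb P^4$ meeting nine conjugate pairs of lines. Here $|W|=61952$.*
2. *Curves of degree $2\delta$ in $Q_{2r}$, with $r\ge2$ and $\delta\ge3$, meeting a real point, a conjugate pair of points, and $2\delta-2$ conjugate pairs of linear subspaces $\mathbb P^{r-1}\subset Q_{2r}$. Here*
$$|W|\ \ge\ \tfrac13\,r\,(r-1)^{\delta-3}\,2^{\delta-1}\,\delta!\,(\delta-1)!\,,$$
*and $|W|=16r$ for $\delta=3$.*
3. *Curves of degree $2\delta$ in $Q_4$ meeting a real point, $a$ conjugate pairs of points and $b$ conjugate pairs of lines, where $3a+2b=4\delta-1$. Some values are:*

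| degree | 6 | 8 | 10 | 12 |
|---|---|---|---|---|
| $(a,b)$ | (1,4) | (3,3) | (5,2) | (7,1) |
| $\lvert W\rvert$ | 32 | 160 | 1280 | 13568 |

## 3. Proof of Theorem 1

### 3.1 Orientations

Let $D_u$ be the linearized Cauchy–Riemann operator on the upper half of $u$. Adding $2E$ multiplies its determinant line by a square, which is canonically oriented. We use three known facts.

**(O1)** The spin structure and an orientation of $T_{u(x)}L$ at one real point $x$ orient $\det D_u$. Reversing the orientation of $T_{u(x)}L$ multiplies the result by $(-1)^{\mu+1}$ [Ge0, Proposition 4.9].

**(O2)** If $\mu(\beta_u)$ is even, the *flip* $u(z)\mapsto u(-z)$, which exchanges the two halves, changes this orientation by $(-1)^{\mu/2+\mu_E}$ [Ge, Lemma 5.1].

**(O3)** At a disk with one boundary node, the boundary orientation and the fibre product orientation differ by a sign. For fixed $X$ and $E$, this sign depends only on the Maslov indices of the two disks and the distribution of the marked points [Ge, Lemma 2.4].

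By (O1), $\det D_u$ is oriented for maps of class $A$ in both cases (A) and (B). We let the points $z_i$ range over the whole product of copies of $\mathbb P^1$ and $\mathbb{RP}^1$, allowing them to coincide, and use the product orientation. With a fixed orientation of $PSL_2(\mathbb R)$ and the co-orientations of the constraints, this gives the orientation sign of a regular solution.

The factor (1) is locally constant in families, because a complex constraint with $\eta_i=1$ misses $L$. We absorb it into the orientation.

### 3.2 Degenerations in one-parameter families

A *stable solution* is a real genus zero stable map of class $A$, with nonempty real locus mapping to $L$, together with points of the domain satisfying the constraints. These points may be nodes. They must be real for real constraints. By Gromov compactness, limits of stable solutions are stable solutions.

If there is no real constraint, the real locus of a stable solution is not mapped to a point. In case (A), a topological smoothing would contradict the hypothesis. In case (B), the nonconstant components would come in conjugate pairs, making $c(A)$ even.

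Call $(J,(y_i))$ *good* if every stable solution is a regular solution. Good data have finitely many solutions, and small perturbations preserve goodness and $W$. We prove Theorem 1 for all good data.

Join two sets of good data by a path $(\omega_t,J_t)$ and by bordisms of the constraints over $t\in[0,1]$. Choose these generically, so that every incidence condition among finitely many distinct simple spheres and the constraints is cut out transversally. This follows from the standard argument of [MS, §3.4]: each simple sphere has an injective point outside the fixed locus and the other spheres, near which $J_t$ can be perturbed equivariantly. The bordisms are perturbed independently.

A simple sphere then has $c\ge2-n$, because its moduli space over $[0,1]$ has nonnegative dimension. Hence it has $c\ge1$.

**Lemma 4.** *Generic data are good. In a generic family, every stable solution is either a solution or consists of two distinct simple real spheres joined at a real node. In the latter case the constraints are met away from the node.*

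*Proof.* Let $C_1,\dots,C_v$ be the distinct simple spheres in the image. Put
$$\Delta=c(A)-\sum_j c(C_j)\ge0 .$$
Then $\Delta=0$ exactly when every $C_j$ has multiplicity one.

Choose a finite $\tau$-invariant set of $p$ points of the image. It consists of the points where the constraints are met, their conjugates, and enough intersection points of distinct spheres to connect the image. Let $m$ be the total number of their preimages, or *branches*, on the spheres. The graph whose vertices are the spheres and the points, and whose edges are the branches, has first Betti number
$$g=m-v-p+1\ge0 .$$

Let $K$ be the number of real constraints plus twice the number of complex ones. Let $p_1$ be the number of chosen points with only one branch. Then $p_1\le K$. Since $j\le2(j-1)$ for $j\ge2$,
$$m\le p_1+2(m-p)=p_1+2(v-1+g).$$

Now count real dimensions, with a conjugate pair contributing twice. Each sphere contributes $c(C_j)+n-3$, each point contributes $n$, and each branch contributes $1-n$. The constraints have total codimension $c(A)+n-3+K$. Including $t$, the space of such configurations has dimension
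$$1-\Delta+(v-1)(n-3)+m-n(m-p)-K\ \le\ 2-v-\Delta-(n-2)g-(K-p_1).$$
For fixed generic data the bound is smaller by one. Then $(v,\Delta)=(1,0)$, which gives a solution.

In a family there are two further possibilities, $(v,\Delta)=(1,1)$ and $(2,0)$. In both we have $K=p_1$, so every constraint is met at a point with only one branch.

If $(v,\Delta)=(1,1)$, then $c(C_1)=1$ and $c(A)=2$, so $L$ is orientable. The sphere $C_1$ has a real point mapping to $L$. Indeed, the single branch at a real constraint is real, and without real constraints the real locus is mapped nonconstantly. Thus $c(C_1)$ is even, a contradiction.

If $(v,\Delta)=(2,0)$, the stable map has exactly two components. If they were conjugate, the real locus would be the node. This is impossible when there are no real constraints. It is also impossible when there are some, since the node has two branches. So both components are real. ∎

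### 3.3 Cancellation

We use induction on $c(A)$, simultaneously for all problems and orienting choices satisfying the hypotheses. For $c(A)\le0$ there are no solutions.

The solutions in a generic family form an oriented one-manifold. By Lemma 4 and gluing at a boundary node [BC, §4], it has a compactification whose boundary points over $0<t<1$ are the two-component stable solutions, with a half chosen on each component. We must show that the signed number of these points is zero.

Write such a point as $(u_1,u_2)$. Here $u_1$ carries the anchor in case (A), and has odd Maslov index in case (B). Let $\beta$ be the class of the chosen half of $u_2$, and let $I_j$ be the set of constraints on $u_j$. Then $(\beta,I_2)$ is a bubble type.

Without the node, the two constrained components move over $[0,1]$ in spaces of dimensions $\kappa+1$ and $n-2-\kappa$. Hence $-1\le\kappa\le n-2$.

Let $Z_j$ be these spaces with one free real point added. By (O1), $Z_1$ is oriented and the evaluation map $Z_2\to L\times[0,1]$ is co-oriented. By (O3), the sign of $(u_1,u_2)$ is the product of three factors:

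* its sign in $Z_1\times_{L\times[0,1]}Z_2$;
* $\theta(\beta_{u_1}+\beta)$;
* a sign depending only on $I_2$, $\mu(\beta)$ and $\mu_E(\beta)$.

**Points with $\chi=0$.** Flip $u_2$ together with its marked points. The map $z\mapsto-z$ preserves the orientation of $\mathbb P^1$ and reverses that of $\mathbb{RP}^1$. It acts with determinant $1$ on the Lie algebra of $PSL_2(\mathbb R)$.

Thus the node contributes $-1$, and each $i\in I_2$ contributes $(-1)^{\eta_i}$. The function $\theta$ contributes $(-1)^{\rho(\beta)}$. With (O2), the total change of sign is $-(-1)^\chi=-1$. These points therefore cancel in pairs, as in [Cho, So, Ge].

**Points with $\chi=1$.** By hypothesis, $\kappa=n-2$ and $H^{n-1}(L;\mathbb Q)=0$. The constrained bubble $(t,u_2)$ is then isolated. Fix it. We show that the boundary points containing this one bubble already sum to zero.

The corresponding component of $Z_2$ is a circle. It defines a co-oriented loop
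$$\gamma=u_2|_{\mathbb{RP}^1}$$
in $L$, which is a real constraint of weight $n-2$ and parity $1$. By genericity, $t$ is a regular value on the bordisms indexed by $I_1$, since $t$ does not depend on them.

Consider the problem at time $t$ with class $A_1=A-[u_2]$, constraints $I_1\cup\{\gamma\}$, and twist $\theta_1(b)=\theta(b+\beta)$. It has the following three properties.

*It satisfies the hypotheses of Theorem 1.* Its weights sum to $c(A_1)+n-3$, and (A) or (B) persists. A bubble type not containing $\gamma$ is a bubble type of the original problem. A bubble type $(\beta',I'\cup\{\gamma\})$ has the same $\kappa$ and $\chi$ as the original type $(\beta'+\beta,\,I'\cup I_2)$. This is because $\gamma$ and $(\beta,I_2)$ both contribute $n-2$ to $\kappa$ and $1$ to $\chi$.

*Its data are good.* Attaching $u_2$ to any of its stable solutions gives a stable solution of the original family. By Lemma 4, the result has exactly two distinct simple components. So the given stable solution is a solution. It is regular because $Z_1$ is transverse to $\gamma\times\{t\}$.

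*Its solutions are exactly the boundary points containing $(t,u_2)$.* By the description of signs above, their signs agree with the boundary signs up to one common factor.

The contribution of $(t,u_2)$ is therefore
$$\pm2\,W(A_1;I_1,\gamma).$$
Since $c(A_1)<c(A)$, this number is a bordism invariant of $\gamma$ by induction. It is also additive under disjoint unions of loops.

Poincaré duality identifies $H^{n-1}(L;\mathbb Q)$ with the first rational homology of $L$ twisted by the orientation system. This group vanishes, so some positive multiple of $\gamma$ bounds a co-oriented singular surface. Hence $W(A_1;I_1,\gamma)=0$. This proves Theorem 1. ∎

A homological cancellation of wall-crossing terms was used in complex dimension two by Welschinger [W3]. Here the loops are admitted as constraints, and this is what closes the induction.

## 4. Reduction to a complex count

To prove Theorem 3, we move the complex constraints towards a quadric without real points. This idea is due to Welschinger [W2, §1.2], and Kollár [Kol] used it in higher dimensions. We treat two cases together.

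**(Q)** $X=Q_n$ with $n=2r\ge4$, as in Theorem 3(2) or 3(3). The real point is $p$. Put $D=\{x_0=0\}$ and $e=\delta-1$.

**(P)** $X=\mathbb P^4$, as in Theorem 3(1). Put $D=\{\sum x_i^2=0\}$ and $e=3$.

In both cases $D$ is a smooth quadric of odd dimension $n-1\ge3$ with no real points. Its normal bundle $N$ is $\mathcal O(1)$ in (Q) and $\mathcal O(2)$ in (P). Let $l$ be the number of conjugate pairs of constraints, and let $c_i$ be their complex codimensions. From now on dimensions are complex unless stated otherwise.

We use Kleiman transversality as in [FP, §7]. Real configurations are Zariski dense among complex ones. So general real configurations are good for the standard complex structure, and each curve satisfying them has a unique marking.

Linear subspaces of a fixed dimension less than $n/2$ form a connected family, in which those meeting $L$ have real codimension at least two. By Corollary 2, $W$ is therefore the same for all general configurations.

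Let $\mathcal X\to\mathbb C$ be the blow-up of $X\times\mathbb C$ along $D\times\{0\}$, and let $s$ be the coordinate on $\mathbb C$. The central fibre is $X\cup P$, where $P=\mathbb P(N\oplus\mathcal O)$. The two pieces meet along the infinity section $D_\infty$, and $P\setminus D_\infty$ is the total space of $N$.

Choose general linear subspaces $\Lambda_i\subset D$ of the required dimensions, and general holomorphic vector fields $\xi_i$ on $X$. Put $Y_i^s=\exp(s\xi_i)\Lambda_i$. As $s\to0$, these converge in $\mathcal X$ to the graph $Y_i^0\subset N$ of the normal component of $\xi_i$ over $\Lambda_i$. Every section of $N|_{\Lambda_i}$ arises in this way. Automorphisms of $(D,N)$ and translations by sections act transitively on $N$, so Kleiman's theorem also applies to the $Y_i^0$.

A *pole curve* is a pair $(g,h)$, taken up to reparametrization. Here $g:\mathbb P^1\to D$ has degree $e$, and $h$ is a meromorphic section of $g^*N$ with exactly one pole, which is simple. Equivalently, it is a rational curve in $P$ meeting $D_\infty$ once and transversally.

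Pole curves form a smooth irreducible variety, because the space of maps $g$ is smooth and irreducible [KP]. Its dimension is $n\delta-1$ in (Q) and $18$ in (P). In both cases this equals $\sum(c_i-1)$. Let $\nu$ be the number of marked pole curves meeting general $Y_1^0,\dots,Y_l^0$.

**Proposition 5.** *For small $s>0$, and general $p$ in case (Q), the configuration $(Y_i^s)$ is good. It has exactly $2^l\nu$ solutions, all of the same sign. Consequently $|W|=2^{l-1}\nu$, and the lower bound $|W|$ is attained on a nonempty open set of configurations.*

*Proof.* **Step 1: limits.** Let $f_0$ be a limit in $\mathcal X$ of stable solutions as $s\to0$, regarded as a marked stable map. We claim that
$$f_0=C\cup R\cup\bar C.\tag{2}$$
Here $C$ is a pole curve meeting one of $Y_i^0,\overline{Y_i^0}$ for each $i$, with its pole at a point $q\in D_\infty$. The curve $R\subset X$ is the conic through $p,q,\bar q$ in (Q), and the line through $q,\bar q$ in (P).

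We will use that the divisor $X\subset\mathcal X$ has degree zero on $f_0$. Its restrictions to $X$ and $P$ are $-D$ and $D_\infty$.

*Case (Q).* The map $((x_0:x),s)\mapsto(x_0:sx)$ contracts $X\subset\mathcal X$ to the vertex of the cone over $D$. It identifies $N$ with the complement of the vertex.

The invariant components of the domain have real points, so they map into $X$. The remaining branches of the domain come in conjugate pairs. Choose one from each pair. Their image is a connected curve in the cone, through the vertex, of degree $\delta$ counted with multiplicities. It meets one constraint from each pair.

Consider an irreducible rational curve of degree $d$ in the cone, on whose normalization the vertex pulls back to a divisor of degree $m$. It is given by a map to $D$ of degree $d-m$ and a section with polar divisor of degree $m$. Such curves form a family of dimension at most
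$$nd+n-3-(n-2)m .$$
This equals $nd-1$ for $m=1$ and is smaller for $m>1$. For $m=0$, meeting a given curve away from the vertex imposes $n-2$ conditions, which again leaves $nd-1$.

Order the $v$ components of our curve so that each contains the vertex or meets an earlier one. The reduced curve then moves in a family of dimension at most $n\delta'-v$, where $\delta'\le\delta$ is its degree. The constraints impose $n\delta-1$ conditions. Hence $v=1$, $\delta'=\delta$ and $m=1$. This gives the pole curve $C$.

The rest of $f_0$ is a connected curve $R\subset X$ through $p,q,\bar q$. It has degree two, because $X\cdot f_0=0$. The points $q$ and $\bar q$ are not orthogonal, as the form defining $D$ is definite. There are finitely many possibilities for $q$, so a general $p$ is orthogonal to none of them. Thus no two of $p,q,\bar q$ lie on a line in $X$, and $R$ is the smooth conic cut out by their plane. Stability excludes constant components.

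*Case (P).* Let $f$ be the projection of $f_0$ to $\mathbb P^4$. An invariant connected subcurve of the domain contains a real point, so the connected components of $f^{-1}(D)$ come in conjugate pairs. Let their total degree be $2e'$. The other components have total degree $7-2e'$, so there are at most $7-2e'$ such pairs.

A connected genus zero curve of degree $d>0$ in $D$ meets at most $3d$ general lines, and a point meets at most one. If $e'=0$, this gives $9\le7$, which is false. Otherwise it gives $9\le3e'+(6-2e')$. So $e'=3$.

Thus $f$ consists of a real line $R$ and two conjugate cubics in $D$. Each cubic meets nine general lines, so it is irreducible and is one of finitely many.

Over one cubic, $f_0$ consists of a section and possibly some fibres of $P\to D$. Their total intersection number with $D_\infty$ is one. There are three possibilities.

* The section lies in $D_\infty$. It then contributes $-6$, so there are at most seven fibres. These cannot meet nine constraints.
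* The section has no pole. There is then one fibre, and a holomorphic section of $\mathcal O(6)$ takes eight general values. This is impossible.
* The section has one simple pole and there are no fibres.

This proves (2).

**Step 2: each curve (2) has a unique smoothing.** Consider marked stable maps to $\mathcal X$ whose marked points lie on the families of constraints. Near $f_0$, their moduli space has dimension at least its expected dimension, which is one. We show that its scheme-theoretic fibre over $s=0$ is a reduced point.

Near $D_\infty$, the family $\mathcal X$ is given by $xy=s$. At each node of $f_0$, both branches are transverse to $D_\infty$. The functions $x,y$ therefore identify any deformation of the node with $xy=s$. So deformations within $s=0$ preserve both nodes and keep them in $D_\infty$.

The constrained curves $C$ and $\bar C$ are infinitesimally rigid by Kleiman's theorem. So is $R$ with its two or three points fixed, because its normal bundle twisted down by these points is $\mathcal O(-1)^{n-1}$. The fibre is thus a reduced point.

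It follows that the moduli space is smooth at $f_0$, with local coordinate $s$. For small $s\ne0$ there is a unique nearby map, and it is regular, simple and irreducible. For real $s$ it is real, by uniqueness. The same argument applies with parameters.

By Step 1 and compactness, these are all the stable solutions. Choosing a half amounts to choosing $C$ or $\bar C$. So there are $2^l\nu$ solutions.

**Step 3: signs.** Replacing $(z_i,Y_i^s)$ by $(\bar z_i,\overline{Y_i^s})$, with complex orientations on the constraints, changes the orientation sign by $(-1)^{1+c_i}$. This equals $(-1)^{\eta_i}$, the factor in (1). We may therefore compute the sign of each solution with all its complex marked points in the upper half, after conjugating some of the constraints.

Consider the variety of tuples $((\Lambda_i,\xi_i)_i,C)$, where $C$ is a marked pole curve meeting the $Y_i^0$. It is irreducible. Indeed, the space of marked pole curves is irreducible, the linear subspaces of a given dimension through a point of the odd-dimensional quadric $D$ form an irreducible family, and the condition on $\xi_i$ is affine linear.

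Let $U$ be the Zariski open subset where $C$ is infinitesimally rigid and, in case (Q), $q$ is not orthogonal to $p$. Then $U$ is connected, and each of our solutions comes from a point of $U$.

Join two such points by a path in $U$. For small $s>0$, Step 2 lifts this path to a continuous family of regular solutions, with constraints missing $L$. The sign is constant along such a family. ∎

## 5. Proof of Theorem 3

Sharpness follows from Proposition 5. It remains to evaluate or estimate $\nu$.

### 5.1 Exact values

**Lemma 6.** *Given $j+3$ distinct points of $\mathbb P^1$ and general values at them, exactly one meromorphic section of $\mathcal O(j)$ with one simple pole takes these values.*

*Proof.* Write the section as $F/G$, where $F$ and $G$ are forms of degrees $j+1$ and $1$. The conditions $F(z_i)=v_iG(z_i)$ are $j+3$ linear equations in $j+4$ unknowns, so they have a nonzero solution. Clearly $G\neq0$. Also $G$ does not divide $F$, since a holomorphic section cannot take $j+2$ general values. In particular $G(z_i)\ne0$. For two solutions, $F_1G_2-F_2G_1$ has degree $j+2$ and $j+3$ zeros, so it vanishes. ∎

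Thus, when $l=\deg g^*N+3$, the number $\nu$ equals the number of rational curves of degree $e$ in $D$ meeting the $\Lambda_i$. For the quadric threefold these numbers are known [FP, §9]:

| degree $e$ | 2 | 3 | 4 | 5 | 3 |
|---|---|---|---|---|---|
| (points, lines) | (1,4) | (3,3) | (5,2) | (7,1) | (0,9) |
| curves | 2 | 5 | 20 | 106 | 242 |

Multiplying by $2^{l-1}$ gives the table in part (3), and gives $2^8\cdot242=61952$ in part (1).

For part (2) with $\delta=3$, we count conics in the $(2r-1)$-dimensional quadric $D$ that pass through a point and meet four general $(r-1)$-planes. Project from the point. The planes of these conics become the lines in $\mathbb P^{2r-1}$ that meet four $(r-1)$-planes and do not lie in the image of the tangent hyperplane.

A line in that image would lie on a quadric of dimension $2r-3$ and meet four general $(r-2)$-planes in it. Such lines do not exist, as $4(r-2)>4r-9$. The conics are transverse solutions by Kleiman's theorem, so their number is the Schubert number $\sigma_{r-1}^4=r$ of the Grassmannian of lines in $\mathbb P^{2r-1}$. Hence $|W|=16r$.

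### 5.2 Growth

In part (2), the constraints in $N$ are one point and $2\delta-2$ graphs over $(r-1)$-planes. We specialize graphs into the zero section, following the method of Caporaso–Harris and Vakil [Va]. We use that an isolated solution of a problem of expected dimension zero on a smooth variety persists under small deformations of the constraints.

Let $\nu'_\delta$ be the number of marked pole curves meeting a general point, $\delta$ general $(r-1)$-planes $\Lambda_1,\dots,\Lambda_\delta$ in the zero section, and $\delta-2$ general graphs.

Such a curve consists of a map $g:\Sigma\to D$ of degree $\delta-1$, marked points $w,z_1,\dots,z_\delta,z'_1,\dots,z'_{\delta-1}$, and a nonzero section $h$ of the degree zero line bundle
$$M=g^*N(w-z_1-\dots-z_\delta).$$
For smooth $\Sigma$, these data form a smooth variety $Z_\delta$ of dimension $(2r+1)\delta-2$. The conditions $g(z_i)\in\Lambda_i$ and the conditions in $N$ at the $z'_j$ have the same total codimension. By Kleiman's theorem the solutions are finite in number and reduced. Hence $\nu\ge\nu'_\delta$.

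For $\delta=3$ there are $r$ choices of $g$. For each, $h$ has three prescribed zeros, and its linear denominator is determined by two general values. So $\nu'_3=r$.

We claim that for $\delta\ge4$,
$$\nu'_\delta\ \ge\ (r-1)\binom\delta2\,\nu'_{\delta-1}.\tag{3}$$

Specialize the graph at $z'_1$ to a general plane $\Lambda_0$ in the zero section, and fix a pair $\{i,j\}\subset\{1,\dots,\delta\}$. Consider domains $\Sigma=\Sigma_1\cup\Sigma_2$. The component $\Sigma_2$ maps to a line and carries $z'_1,z_i,z_j$, and $\Sigma_1$ carries the other marked points.

On such a domain $M$ has degrees $(1,-1)$. Hence $H^1(M)=0$, $h^0(M)=1$, and the section vanishes on $\Sigma_2$. Since $D$ is convex, adding these curves to $Z_\delta$ gives a smooth variety in which they form a divisor.

The lines meeting $\Lambda_0,\Lambda_i,\Lambda_j$ correspond to relations $v_0+v_i+v_j=0$ among vectors in the three underlying subspaces of $\mathbb C^{2r+1}$. These relations form a vector space of dimension $r-1$. Each such line has three points in $D$, so it lies in $D$. The lines sweep out a Segre variety $S\cong\mathbb P^1\times\mathbb P^{r-2}$, of dimension and degree $r-1$.

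A nodal solution is therefore an element of $Z_{\delta-1}$ that satisfies the remaining constraints and whose last zero, the node, maps to $S$. The variety $S$ is a general translate, independent of the remaining constraints. It is homologous in $D$ to $r-1$ times an $(r-1)$-plane. By Kleiman's theorem there are $(r-1)\nu'_{\delta-1}$ nodal solutions, and their nodes avoid the marked points of $\Sigma_2$.

These solutions are isolated. Indeed, on a smooth domain $M$ is trivial, so $h$ cannot vanish at $z'_1$. They therefore persist when the constraint at $z_1'$ becomes general. They then have smooth domains, again by Kleiman's theorem. Summing over $\{i,j\}$ proves (3).

Since $l=2\delta-1$, we obtain
$$|W|\ \ge\ 2^{2\delta-2}\,r\,(r-1)^{\delta-3}\prod_{j=4}^{\delta}\binom j2=\tfrac13\,r\,(r-1)^{\delta-3}\,2^{\delta-1}\,\delta!\,(\delta-1)!\,.$$
This completes the proof of Theorem 3. ∎
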